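\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{De Sitter attractors in non-metricity gravity with a dynamical connection: stability criterion and finite-time singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear stability of de Sitter expansion in $f(Q)$ gravity is determined for an arbitrary function with $f_Q>0$ and $f_{QQ}\neq0$, with the affine connection perturbed together with the metric. Within the isotropic phase space, including all connection branches and spatial curvature, a non-degenerate de Sitter state is proved to be stable if and only if $Q\neq6H^2$. The usual coincident-gauge attractor is therefore unstable: arbitrarily small perturbations change its Hubble rate by a fixed amount in an arbitrarily short time. It is then shown that the remaining states are unstable under Bianchi I perturbations. On the second branch, such perturbations produce a curvature singularity in an arbitrarily short time. Near the third branch, a solution with evolving $Q$ exists for all future time if and only if the momentum of matter vanishes exactly. The singularities are identified for two logarithmic models and a power-law model whose de Sitter points were previously found to be stable.
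\end{abstract}

\maketitle

\section{Introduction}

Observations of Type Ia supernovae show that the expansion of the universe is accelerating \cite{SN}. This may be attributed to a cosmological constant, to dynamical dark energy, or to a modification of General Relativity. One widely studied modification is $f(Q)$ gravity, which is built from the non-metricity scalar $Q$ of a flat, torsion-free connection \cite{CGR,Review}. The connection is an independent field. For a spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric it has three isotropic branches, and a fourth appears with spatial curvature \cite{Hohmann,DHK}. Branch I contains the usual coincident-gauge cosmology.

Dynamical systems analysis is the standard way to test whether acceleration arises without fine tuning. Khyllep \emph{et al.} \cite{Khyllep} combined the branch I background with the growth of matter perturbations. Vishwakarma, Shah and Bamba \cite{VSB} applied center manifold theory to such a system and reported a stable de Sitter attractor in each of three models. General functions $f$ were treated on branch I in Ref.~\cite{BJL}. De Sitter attractors have also been found on the other branches \cite{Pal,PalK}, for broad classes of $f$ \cite{Dutta,Chak}, and for Bianchi I metrics equipped with the FLRW connections \cite{PL,Murtaza}. In these stability analyses the branch is chosen first and is then held fixed.

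Several difficulties of the theory are known. Linear perturbations are strongly coupled or contain a ghost \cite{Gomes,HHK}. Connections that grow linearly at spatial infinity leave the expansion history undetermined \cite{Berrabah}. The work closest to ours is that of Guzm\'an, J\"arv and Pati \cite{GJP}. They found branch I to be stable near the General Relativity limit, pointed out that branches II and III can develop sudden singularities, and gave a numerical example. These results leave open whether singular solutions start arbitrarily close to the attractors themselves.

Here we answer this question with the exact equations and for general $f$. The results are the following.\\
(i) \textbf{Isotropic criterion:} In the full FLRW phase space, a non-degenerate de Sitter state is stable exactly when $Q\neq6H^2$. This excludes the branch I attractor.\\
(ii) \textbf{Instability on every branch:} No such state is stable under spatially homogeneous perturbations. The perturbations are smooth on a three-torus, so they also rule out stability in any larger class of periodic perturbations.\\
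(iii) \textbf{Loss of continuous dependence:} On branches I and II the instability acts in an arbitrarily short time, both at the de Sitter state and in the matter era.

In Sec.~II we obtain the equations for homogeneous connections. Section~III gives the stability definitions and a center manifold lemma. In Sec.~IV we prove the results and apply them to the models of Ref.~\cite{VSB}. Section~V contains the conclusions.

\section{Symmetric Teleparallel Gravity}

Let $L^\alpha{}_{\mu\nu}$ be the flat, torsion-free connection $\Gamma^\alpha{}_{\mu\nu}$ minus the Levi-Civita connection, and let $L_\mu=L^\nu{}_{\nu\mu}$. With signature $(-+++)$ and $8\pi G=1$, the Lagrangian is $\sqrt{-g}\,(-f(Q)/2+\mathcal L_{\rm m})$, where
\begin{equation}
Q=g^{\mu\nu}\left(L_\beta L^\beta{}_{\mu\nu}-L^\alpha{}_{\beta\mu}L^\beta{}_{\nu\alpha}\right).
\end{equation}
The trace of the non-metricity is $Q_\mu=g^{\alpha\beta}\nabla_\mu g_{\alpha\beta}=-2L_\mu$.

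We work on a maximal open interval of $Q$ on which $f$ is smooth, $f_Q>0$ and $f_{QQ}\neq0$. There $\phi=f_Q$ is a good variable, and we call its range $(\phi_-,\phi_+)$ the \emph{regular interval}. We define
\begin{equation}
V(\phi)=\tfrac12(f-Q\phi),\qquad W(\phi)=Q\phi-\tfrac12f=\tfrac12Q\phi-V .
\end{equation}
A prime denotes $d/d\phi$, so that $V'=-Q/2$ and $W'=(f_Q+2Qf_{QQ})/(2f_{QQ})$.

Flatness gives $Q=-R-\mathring\nabla_\alpha J^\alpha$, where $J^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-L^\alpha$, and $R$ and $\mathring\nabla$ refer to the Levi-Civita connection. The gravitational Lagrangian is thus equivalent to $\sqrt{-g}\,(\phi R/2-V-J^\alpha\partial_\alpha\phi/2)$. When the metric is varied, the variations of the Christoffel symbols cancel between the first and last terms, leaving
\begin{equation}
\phi G_{\mu\nu}+Vg_{\mu\nu}-L^\alpha{}_{\mu\nu}\partial_\alpha\phi+L_{(\mu}\partial_{\nu)}\phi+\tfrac12g_{\mu\nu}J^\alpha\partial_\alpha\phi=T_{\mu\nu}.\label{field}
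\end{equation}
The connection equation follows from Eq.~(\ref{field}) and $\mathring\nabla^\mu T_{\mu\nu}=0$ \cite{Review,GJP}, so it need not be imposed separately. Matter is dust, $T_{\mu\nu}=\rho U_\mu U_\nu$, with $\rho\geq0$.

Take $ds^2=-dt^2+h_{ij}dx^idx^j$ and $\phi=\phi(t)$. Put $K_{ij}=\dot h_{ij}/2$, $3H=h^{ij}K_{ij}$, and
\begin{gather}
b_{ij}=\Gamma^0{}_{ij},\qquad b=h^{ij}b_{ij},\qquad S=\Gamma^i{}_{i0},\nonumber\\
u=\tfrac12(b+S),\qquad E=\dot\phi\,(b-u).
\end{gather}
Then $J^0=2u-6H$, and Eq.~(\ref{field}) becomes
\begin{align}
\phi G_{00}&=T_{00}+V+E,\label{e00}\\
\phi G_{0i}&=T_{0i}-\tfrac12\dot\phi\,(L^j{}_{ji}-\Gamma^0{}_{0i}),\label{e0i}\\
\phi G_{ij}&=T_{ij}-Vh_{ij}-\dot\phi\,[K_{ij}-b_{ij}+(u-3H)h_{ij}].\label{eij}
\end{align}
In the two classes of solutions considered below, $J^i$ has no spatial divergence. Hence
\begin{equation}
Q=9H^2-K_{ij}K^{ij}-{}^{(3)}\!R-2(\dot u+3Hu).\label{Qeq}
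\end{equation}

\textbf{The FLRW class.} An isotropic connection has $\Gamma^0{}_{00}=n$, $\Gamma^0{}_{ij}=\lambda h_{ij}$ and $\Gamma^i{}_{0j}=\gamma\delta^i_j$. Its purely spatial components are the Christoffel symbols of $h$. With $\nu=n-\gamma$, it is flat when \cite{Hohmann,DHK}
\begin{equation}
\lambda\gamma=-k/a^2,\qquad\dot\gamma=\nu\gamma,\qquad\dot\lambda=-(\nu+2H)\lambda .\label{flat}
\end{equation}
For $k=0$ the branches are I ($\lambda=\gamma=0$), II ($\gamma\neq0$) and III ($\lambda\neq0$). On branch I, $n(t)$ is arbitrary, $Q=6H^2$, and the Friedmann equation is $W=\rho$. This is the background used in Ref.~\cite{VSB}.

\textbf{The Bianchi I class.} Here the slices are three-tori, and all components of $h$, $\Gamma$ and $T$ depend only on $t$. We use the classical correspondence between translation-invariant flat connections and commutative associative algebras \cite{Burde}. Given such an algebra, $e_ae_b=C^c{}_{ab}e_c$ with $a,b,c=0,\dots,3$, define
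\begin{equation}
X=\tau(t)e_0+[x^i+v^i(t)]e_i,\qquad
\Gamma^\alpha{}_{\mu\nu}\partial_\alpha X=\partial_\mu\partial_\nu X+\partial_\mu X\,\partial_\nu X,\label{alg}
\end{equation}
with $\dot\tau\neq0$. In the coordinates $X^a$ this connection has the constant components $C^c{}_{ab}$, so it is flat and torsion-free.

\textbf{Lemma 1.} \emph{A connection of the Bianchi I class with $b_{ij}(0)\neq0$ has the form (\ref{alg}) near $t=0$, with $\dot X(0)=e_0$ and $C^c{}_{ib}=\Gamma^c{}_{ib}(0)$.}

\emph{Proof.} Let $\Gamma_\mu$ be the matrix $(\Gamma^\alpha{}_{\mu\beta})$. Flatness means $[\Gamma_i,\Gamma_j]=0$ and $\dot\Gamma_i=[\Gamma_i,\Gamma_0]$. Choose axes with $b_{11}(0)\neq0$, and at $t=0$ set
\[
M_i=\Gamma_i,\qquad M_0=(\Gamma_1^2-\Gamma^k{}_{11}\Gamma_k)/b_{11}.
\]
These matrices commute. The identity $\Gamma_1^2e_i=\Gamma_i\Gamma_1e_1$ gives $M_0e_i=M_ie_0$. The product $e_ae_b=M_ae_b$ is therefore commutative and associative.

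Now solve $\ddot X+\dot X\dot X=\Gamma^0{}_{00}\dot X+\Gamma^i{}_{00}e_i$ with $\dot X(0)=e_0$. The connection (\ref{alg}) then has the given $\Gamma_i(0)$ and $\Gamma^\alpha{}_{00}(t)$. These determine $\Gamma_i(t)$ uniquely through the flatness equation. $\square$

The last step can be restarted at any time at which (\ref{alg}) holds. Uniqueness among solutions of the form (\ref{alg}) therefore implies uniqueness in the whole Bianchi I class.

Write $B_{ij}=C^0{}_{ij}$, $B=h^{ij}B_{ij}$, $c_0=C^i{}_{i0}$ and $d_i=C^j{}_{ji}-C^0{}_{0i}$. Equation (\ref{alg}) gives
\begin{gather}
b_{ij}=B_{ij}/\dot\tau,\qquad S=c_0\dot\tau+d_i\dot v^i-B_{ij}\dot v^i\dot v^j/\dot\tau,\nonumber\\
\Gamma^j{}_{ji}-\Gamma^0{}_{0i}=d_i-2B_{ij}\dot v^j/\dot\tau .\label{bS}
\end{gather}
Let $a^3=\sqrt{\det h}$, $K^i{}_j=H\delta^i_j+\Sigma^i{}_j$ and $\sigma^2=\Sigma^i{}_j\Sigma^j{}_i$. The dust equations state that $m=a^3\rho U^0$ and $U_i$ are constant, where $U^0=(1+h^{ij}U_iU_j)^{1/2}$. With the momentum $P_i=mU_i$, the field equations reduce to
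\begin{align}
3\phi H^2&=\tfrac12\phi\sigma^2+V+mU^0/a^3+E,\label{B1}\\
\frac{d}{dt}(a^3\phi\Sigma^i{}_j)&=a^3[\dot\phi\,b^i{}_j+T^i{}_j]^{\rm TF},\label{B2}\\
\dot u+3Hu&=\tfrac12(6H^2-\sigma^2-Q),\label{B3}\\
a^3\dot\phi\,(d_i-2B_{ij}\dot v^j/\dot\tau)&=-2P_i,\label{B4}\\
a^3\dot\phi\,[c_0-(B-B_{ij}\dot v^i\dot v^j)/\dot\tau^2]&=\text{constant},\label{B5}
\end{align}
where TF denotes the trace-free part.

Equations (\ref{B1})--(\ref{B4}) restate (\ref{e00})--(\ref{Qeq}), apart from the trace of (\ref{eij}). To relate that trace to (\ref{B5}), consider
\[
\mathcal L=\frac{a^3}{2}\left[\frac{\phi}{N}(\sigma^2-6H^2)-2NV-\dot\phi\left(Nb+\frac SN\right)\right]-NmU^0,
\]
which extends the minisuperspace Lagrangians of Refs.~\cite{Mini,PL}. At $N=1$, variation of $N$, $h$, $\phi$, $v$ and $\tau$ gives (\ref{e00}), (\ref{eij}), (\ref{Qeq}), the derivative of (\ref{B4}), and (\ref{B5}), respectively. Reparametrization invariance gives
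\[
\sum_q\dot q\,\frac{\delta\mathcal L}{\delta q}=N\frac{d}{dt}\frac{\delta\mathcal L}{\delta N},\qquad q=(h,\phi,v,\tau).
\]
Given the other equations, the trace of (\ref{eij}) is thus equivalent to (\ref{B5}) whenever $H\dot\tau\neq0$.

By Eq.~(\ref{B4}), the connection can balance a net momentum of matter. This was noted for Kantowski-Sachs models in Ref.~\cite{Dipole}.

\section{Center Manifold Theory}

In the Bianchi I class, the \emph{data} of a solution are the values at $t=0$ of $h_{ij}$, $K_{ij}$, $\rho$, $U_i$, $Q$, $\dot Q$ and all components of $\Gamma$. They are constant on the torus, so nearby data are close in every $C^r$ norm. In the FLRW class, the data are $H$, $k/a^2$, $\rho$, $Q$, $\dot Q$, $n$, $\lambda$ and $\gamma$.

\textbf{Definition 1} (De Sitter State)

A de Sitter state is a flat FLRW vacuum solution with $H>0$, $\lambda$, $\gamma$ and $\phi\in(\phi_-,\phi_+)$ all constant. It is \emph{degenerate} if $W=W'=0$, and non-degenerate otherwise.

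\textbf{Definition 2} (Stable State)

A de Sitter state is stable in a class if, for every $\eta>0$, all solutions in that class with sufficiently close data extend to all $t\geq0$ and keep $H$ and $Q$ within $\eta$ of their de Sitter values.

This requirement is weak, since the connection need not stay close to its initial form. Its failure also excludes Lyapunov and asymptotic stability.

The critical points below are non-hyperbolic, and their center manifolds consist of critical points. We use the following standard case of center manifold theory \cite{Carr}.

\textbf{Lemma 2.} \emph{Let $\dot x=F(x,z)$, $\dot z=G(x,z)$ be smooth, with $F(x,0)=G(x,0)=0$. Suppose that the eigenvalues of $\partial_zG(x_*,0)$ have negative real parts. Then orbits starting close enough to $(x_*,0)$ stay arbitrarily close to it, and converge at a uniform exponential rate to points $(x_\infty,0)$.}

\emph{Proof.} Write $G=A(x,z)z$. A quadratic Lyapunov function for $A(x_*,0)$ gives $|z(t)|\leq C|z(0)|e^{-\mu t}$, with $\mu>0$, while the orbit stays in a small neighborhood. Since $|F|\leq C|z|$, the total displacement of $x$ is $O(|z(0)|)$. The orbit therefore never leaves that neighborhood, and $x$ converges exponentially. $\square$

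\section{Dynamical System Analysis}

We first put the isotropic branches into one system. Here $u=\frac32(\lambda+\gamma)$ and $E=\frac32\dot\phi(\lambda-\gamma)$, and Eqs.~(\ref{e00})--(\ref{flat}) give
\begin{align}
3\phi(H^2-\lambda\gamma)&=V+\rho+E,\label{F1}\\
2\frac{d}{dt}(\phi H)&=V-\phi(3H^2-\lambda\gamma)+\tfrac12\dot\phi(\lambda+3\gamma),\label{F2}\\
3\nu(\gamma-\lambda)&=6H^2+6\lambda\gamma-3H\lambda-9H\gamma-Q.\label{F3}
\end{align}
Differentiating (\ref{F1}) and using (\ref{F3}) shows that, for $H\neq0$, Eq.~(\ref{F2}) is equivalent to $\dot E=(\nu-3H)E$. For $\lambda\neq\gamma$ and any spatial curvature, we obtain the autonomous system
\begin{gather}
\dot\phi=\frac{2E}{3(\lambda-\gamma)},\qquad\dot\gamma=\nu\gamma,\qquad\dot\lambda=-(\nu+2H)\lambda,\nonumber\\
\dot E=(\nu-3H)E,\qquad\dot\rho=-3H\rho,\label{sys}
\end{gather}
with $H$ and $\nu$ given by (\ref{F1}) and (\ref{F3}).

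By (\ref{Qeq}) and (\ref{F1}), a de Sitter state satisfies $3\phi H^2=V$, $\lambda\gamma=0$ and
\begin{equation}
\lambda+\gamma=\omega(\phi)\equiv\frac{6H^2-Q}{9H}=-\frac{2W}{9\phi H}.
\end{equation}
There are thus three kinds of state, listed in Table~\ref{T1}.

\begin{table}[h]
\caption{De Sitter critical points (CP), eigenvalues of the system (\ref{sys}) in units of $H$, and stability in the two classes.}\label{T1}
\begin{tabular}{||c||c||c||c||c||c||}
\hline
\textbf{CP}&$(\lambda,\gamma)$&\textbf{Condition}&\textbf{Eigenvalues}&\textbf{FLRW}&\textbf{Bianchi I}\\ \hline
$A_{\rm I}$&$(0,0)$&$W=0,\ W'\neq0$&Singular point&Unstable&Unstable\\ \hline
$A_{\rm II}$&$(0,\omega)$&$W\neq0$&$(0,-2,-3,-3,-3)$&Stable&Unstable\\ \hline
$A_{\rm III}$&$(\omega,0)$&$W\neq0$&$(0,-2,-5,-3,-3)$&Stable&Unstable\\ \hline
\end{tabular}
\end{table}

\textbf{Theorem.} \emph{A non-degenerate de Sitter state is stable in the FLRW class if and only if $Q\neq6H^2$. It is never stable in the Bianchi I class.}

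The stable cases, which agree with the attractors of Refs.~\cite{Pal,PalK,Dutta}, follow from Lemma 2 with $x=\phi$.

\textbf{* Critical Point $A_{\rm II}$:} Here $\nu=0$. In the variables $z=(\lambda,E,\rho,\gamma-\omega)$, the matrix $\partial_zG$ is triangular with diagonal $H(-2,-3,-3,-3)$.

\textbf{* Critical Point $A_{\rm III}$:} Here $\nu=-2H$. In the variables $z=(\gamma,E,\rho,\lambda-\omega)$, the matrix is triangular with diagonal $H(-2,-5,-3,-3)$.

The instabilities follow from Propositions 1--3. In their proofs, $c_1,c_2,\dots$ are positive constants independent of the small parameter.

\subsection{BRANCH I : $\lambda=\gamma=0$}

Take a branch I solution with $a=1$, $H_0>0$, $\rho_0\geq0$, $n=n_0$ and $W'(\phi_0)\neq0$ at $t=0$. Set $\varsigma=1$ if $\rho_0>0$, and allow $\varsigma=\pm1$ if $\rho_0=0$. Choose $\phi_1\neq\phi_0$ in the regular interval such that $\varsigma[W(\phi_0)-W(\phi)]>0$ from $\phi_0$ (excluded) to $\phi_1$ (included). Such values exist because $W'(\phi_0)\neq0$.

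\textbf{Proposition 1.} \emph{There are flat FLRW solutions, whose data tend to the given data as $\delta\to0^+$, with the following properties.}

\emph{(a) The field $\phi$ reaches $\phi_1$ before $t=\delta^2$, and at that moment $H=\phi_0H_0/\phi_1+O(\delta^2)$.}

\emph{(b) Suppose that $\rho_0=0$, that $\varsigma={\rm sgn}\,W'(\phi_0)$, and that $W$ has no zero in $(\phi_-,\phi_0)$. Then $\phi\to\phi_-$ at a time $t_*\leq2\delta^2$, where the solution is singular. If $\phi_-=0$, then $H\to\infty$.}

\emph{Proof.} We perturb into branch III, where $u=3\lambda/2$ and $E=u\dot\phi$. By (\ref{sys}), $\mathcal C=a^5u^2\dot\phi$ is constant, so $\phi$ is monotonic. With $y=a^3u/\phi$, Eqs.~(\ref{Qeq}), (\ref{flat}), (\ref{F1}) and (\ref{F2}) give
\begin{gather}
\dot y=\frac{a^3}{\phi^2}(\rho-W),\qquad\dot\phi=\frac{\mathcal Ca}{\phi^2y^2},\label{I1}\\
\frac{d}{dt}(\phi H)=-\frac\rho2-\frac{u\dot\phi}{3},\qquad n=H-\frac{\dot\phi}{\phi}-\frac{\dot y}{y}.\label{I2}
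\end{gather}

\emph{Data.} The unperturbed velocity is $\dot\phi_0=-3H_0\rho_0/W'(\phi_0)$. Let $\chi=H_0-\dot\phi_0/\phi_0-n_0$. Keep $a(0)=1$ and $\rho(0)=\rho_0$, and choose
\[
u(0)=-\varsigma\delta^6,\qquad\dot\phi(0)=\dot\phi_0-\frac{\varsigma\delta}{W'(\phi_0)},\qquad W(\phi(0))=\rho_0-\chi\phi_0u(0).
\]
Then $\phi(0)=\phi_0+O(\delta^6)$, and (\ref{F1}) gives $H(0)=H_0+O(\delta^6)$. Also $\dot y(0)/y(0)\to\chi$, so $n(0)\to n_0$. Thus all the data converge, and $\phi$ moves towards $\phi_1$.

\emph{Part (a).} Put $Y=-\varsigma y>0$ and $\Delta=\varsigma(\rho-W)$, so that $\dot Y=-a^3\Delta/\phi^2$ and $\Delta(0)=O(\delta^6)$. Consider the largest initial subinterval of $[0,\delta^2]$ on which the solution exists, $\phi$ has not reached $\phi_1$, $H>0$, and $Y\leq(1+\delta^{3/2})Y(0)$. On it, $a\geq1$ and $u=O(\delta^6)$. Since $\phi$ is monotonic, (\ref{I2}) yields
\begin{equation}
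\phi H=\phi_0H_0+O(\delta^2),\qquad a=1+O(\delta^2),\qquad\rho=\rho_0+O(\delta^2).\label{I3}
\end{equation}

We claim that $\Delta\geq\Delta(0)+\delta t/2$. While $|\phi-\phi_0|\leq c_1\delta$, Eqs.~(\ref{I1}) and (\ref{I3}) give
\[
\dot\Delta=|W'\dot\phi|-3H\rho\geq\delta-O(c_1\delta+\delta^{3/2})\geq\delta/2,
\]
provided $c_1$ is fixed small enough. Once $|\phi-\phi_0|\geq c_1\delta$, the choice of $\phi_1$ gives
\[
\Delta=\varsigma(\rho-\rho_0)+\varsigma[W(\phi_0)-W(\phi)]\geq c_2\delta-O(\delta^2),
\]
which is stronger than the claim. Integration now gives
\begin{equation}
Y(t)\leq Y(0)+O(\delta^6t)-c_3\delta t^2.\label{I4}
\end{equation}

By (\ref{I3}) and (\ref{I4}), the interval cannot end through failure of the assumed bounds on $H$ and $Y$. It cannot extend to $t=\delta^2$, where the right side of (\ref{I4}) is negative.

Suppose that it ends at $t_1$ before $\phi$ reaches $\phi_1$. All other variables are bounded, so $Y\to0$. Since $\dot Y$ is bounded, $Y=O(t_1-t)$. Equation (\ref{I1}) then makes $\dot\phi$ non-integrable, which contradicts the boundedness of $\phi$. Hence $\phi$ reaches $\phi_1$, and (\ref{I3}) proves (a).

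\emph{Part (b).} Now $\phi$ decreases, and $\Delta=|W|>0$ for $\phi<\phi_0$. Thus $Y$ keeps decreasing beyond $\phi_1$, and the bounds $a\geq1$, $u=O(\delta^6)$ and $\phi H=\phi_0H_0+O(\delta^6)$ persist. From (\ref{I1}),
\begin{equation}
\frac{d}{dt}\frac1Y=\frac{a^2\Delta}{|\mathcal C|}\,|\dot\phi|.\label{I5}
\end{equation}
Integrating from $\phi=(\phi_0+\phi_1)/2$ to $\phi_1$ gives $1/Y\geq c_4/|\mathcal C|$. From then on $|\dot\phi|\geq c_5/|\mathcal C|$, where $\mathcal C=O(\delta^{13})$. As in part (a), the solution cannot end while $\phi$ stays away from $\phi_-$. Therefore $\phi\to\phi_-$ at some $t_*\leq2\delta^2$.

If $\phi_-=0$, then $H\to\infty$ and $G_{\mu\nu}G^{\mu\nu}\geq9H^4$ diverges. Otherwise, $Q$ tends either to an end of the domain on which $f$ is smooth, or to a zero of $f_{QQ}$, where $\dot Q=\dot\phi/f_{QQ}$ diverges. $\square$

These solutions belong to both classes. Hence $A_{\rm I}$ is unstable in both.

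\subsection{BRANCH II : $\lambda=0$, $\gamma\neq0$}

\textbf{Proposition 2.} \emph{Take any branch II solution with $H_0>0$ and $\phi_0$ in the regular interval. There are Bianchi I data, tending to its data as $\epsilon\to0^+$, whose unique Bianchi I development has $G_{\mu\nu}G^{\mu\nu}\to\infty$ at a time $t_*=O(\epsilon^{3/2})$.}

\emph{Proof.} In the algebra $\mathbb C\oplus\mathbb R\oplus\mathbb R$, take
\[
e_0=(1,1,1),\quad e_1=\epsilon(0,0,1),\quad e_2=\epsilon(1,-2,0),\quad e_3=\epsilon(i\sqrt3,0,0).
\]
Then $e_0$ is the unit, and the other nonzero products are
\begin{gather*}
e_1^2=\epsilon e_1,\qquad e_2e_3=\epsilon e_3,\\
e_2^2=2\epsilon^2e_0-2\epsilon e_1-\epsilon e_2,\qquad e_3^2=-2\epsilon^2e_0+2\epsilon e_1-\epsilon e_2 .
\end{gather*}
At $\epsilon=0$ and $v=0$, this table inserted in (\ref{alg}) gives branch II with $\gamma=\dot\tau$. For $\epsilon>0$ we keep the notation $\gamma=\dot\tau$, and we have
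\[
c_0=3,\qquad d_i=(\epsilon,0,0),\qquad B_{ij}={\rm diag}(0,2\epsilon^2,-2\epsilon^2).
\]

Take $P_i=(-\epsilon\zeta/2,0,0)$ with $\zeta\neq0$. Equations (\ref{B4}) and (\ref{B5}) force
\begin{equation}
a^3\dot\phi=\zeta,\qquad\dot v^2=\dot v^3=0,\qquad\gamma=\gamma_0\sqrt{B/B(0)} .\label{II1}
\end{equation}
While $B\neq0$, Eqs.~(\ref{B1})--(\ref{B3}) are then a regular system for $(h,\Sigma,\phi,u)$, and $2u=b+3\gamma+\epsilon\dot v^1$ fixes $v^1$. The development is therefore unique, and diagonal data stay diagonal.

Write $h={\rm diag}(a_1^2,a_2^2,a_3^2)$, $r=\ln(a_3/a_2)$ and $\Pi=a^3\phi\dot r$. The definition of $B$ and Eq.~(\ref{B2}) give
\begin{equation}
B=\frac{4\epsilon^2\sinh r}{a_2a_3},\qquad\dot\Pi=-\frac{4\epsilon^2\zeta\cosh r}{a_2a_3\gamma}.\label{II2}
\end{equation}

\emph{Data.} Keep $\phi_0$ and $\gamma_0$. Set $\zeta=\dot\phi_0$, or $\zeta=\epsilon$ if $\dot\phi_0=0$. Take $m=\rho_0+\sqrt\epsilon$, so that $U_1=O(\sqrt\epsilon)$. At $t=0$ choose
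\begin{gather*}
a_1=a_2a_3=1,\qquad r=r_0={\rm sgn}(\zeta\gamma_0)\,\epsilon^6,\qquad\dot v=0,\\
\Sigma={\rm diag}(0,-\dot r/2,\dot r/2),\qquad\dot r=\chi\tanh r_0 ,
\end{gather*}
and find $H(0)$ from (\ref{B1}). Then $\dot\gamma(0)=\gamma_0[\chi/2-H(0)]$.

We fix $\chi$ by requiring $\ddot v^1(0)=0$, that is, $2\dot u=[3+B(0)/\gamma_0^2]\dot\gamma$ at $t=0$. At $\epsilon=0$ this is the unperturbed relation, and it is linear in $\chi$ with nonzero slope. The implicit function theorem gives a solution $\chi(\epsilon)$ for which $\dot\gamma(0)$ tends to its unperturbed value. Thus all the data converge, including $\Gamma^\alpha{}_{00}$.

\emph{Evolution.} We may assume $r_0>0$, since otherwise the same estimates apply to $-r$. Consider the largest initial subinterval of $[0,\epsilon]$ on which $r>0$ and $(a_i,\Sigma,\phi,u)$ stays in a small fixed neighborhood of its limiting initial value. There $b=O(\epsilon^2)$, so (\ref{B1}) keeps $H$ near $H_0$. With $\kappa=\epsilon^2|\zeta|\geq\epsilon^3$, Eqs.~(\ref{II1}) and (\ref{II2}) give
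\begin{equation}
c_1\kappa\sqrt{r_0/r}\leq-\dot\Pi\leq c_2\kappa\sqrt{r_0/r}.\label{II3}
\end{equation}

Since $\Pi\leq\Pi(0)=O(r_0)$, we have $r\leq2r_0$. The lower bound in (\ref{II3}) then gives $r\leq2r_0-c_3\kappa t^2$. The interval therefore ends at a time $t_*=O(\epsilon^{3/2})$.

Once $\Pi<0$, the variable $r$ decreases. Multiplying the upper bound in (\ref{II3}) by $|\Pi|$ and integrating in $r$ gives $\Pi^2=O(r_0)$. The other shear component, $\Sigma^1{}_1$, has a bounded derivative by (\ref{B2}), because $b^1{}_1=0$ and $b$ is bounded. The derivatives of $a_i$, $\phi$ and $u$ are bounded as well. The variables thus remain inside the chosen neighborhood, and the interval must end with $r\to0$.

It follows that $\gamma\to0$ and that $b^2{}_2=2\epsilon^2/(a_2^2\gamma)$ diverges. By (\ref{eij}), so does $G^2{}_2$. Since $G^\mu{}_\nu$ is diagonal, $G_{\mu\nu}G^{\mu\nu}\to\infty$. $\square$

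\subsection{BRANCH III : $\lambda\neq0$, $\gamma=0$}

On this branch we determine the fate of all nearby Bianchi I data with $\dot Q\neq0$. No restriction is placed on the form of the connection or of the spatial metric.

\textbf{Proposition 3.} \emph{Take an expanding branch III solution that tends to a point $A_{\rm III}$, or that point itself. All sufficiently close Bianchi I data with $\dot Q(0)\neq0$ have a unique Bianchi I development, which behaves as follows.}

\emph{(a) If $P_i=0$, it exists for all $t\geq0$. The shear decays, and $H$ and $Q$ converge exponentially to the values of a nearby de Sitter state.}

\emph{(b) If $P_i\neq0$, it ends at a finite time $t_*$, and the invariant $Q_\mu Q^\mu$ is unbounded as $t\to t_*$.}

\emph{Data of kind (b) exist arbitrarily close to the given data.}

\emph{Proof.} Apply Lemma 1. The matrix $B_{ij}$ is close to $\lambda h_{ij}$ at $t=0$, and is therefore definite. Both $c_0$ and $d_i$ are small. Define
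\begin{gather*}
s^i=\dot v^i-\tfrac12\dot\tau(B^{-1})^{ij}d_j,\qquad c=c_0+\tfrac14(B^{-1})^{ij}d_id_j,\\
w=\dot\phi/\dot\tau,\qquad D=u-c\dot\tau .
\end{gather*}
Then $S=c\dot\tau-B_{ij}s^is^j/\dot\tau$. Equations (\ref{B4}) and (\ref{B5}) are equivalent to
\[
a^3wB_{ij}s^j=P_i,\qquad a^3wD=\mathcal I,
\]
where the constant $\mathcal I$ is nonzero because $\dot Q(0)\neq0$. Hence $s^i=Dp^i$, with the constant vector $p^i=(B^{-1})^{ij}P_j/\mathcal I$. This vector is small, since it equals $s^i(0)/D(0)$. The relation $2u=b+S$ becomes
\begin{equation}
\dot\tau\,(2u-c\dot\tau)=B_{ij}\left(h^{ij}-D^2p^ip^j\right).\label{key}
\end{equation}

Along the unperturbed orbit $c=p=0$, the matrix $h^{ij}$ is bounded, and $u$ lies in a compact set that excludes zero. Near the closure of this orbit, the implicit function theorem solves (\ref{key}) for $\dot\tau$ as a smooth function of $(u,h^{ij},c,p,B_{ij})$. This function remains smooth where $\dot\tau=0$. So do the quantities
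\[
w=\frac{\mathcal I}{a^3D},\qquad\dot\phi=w\dot\tau,\qquad\dot\phi\,b^i{}_j=wh^{ik}B_{kj},\qquad E=w(B-u\dot\tau).
\]

Equations (\ref{B1})--(\ref{B3}), together with $d(h^{-1})/dt=-2(H+\Sigma)h^{-1}$, now form a smooth autonomous system in
\[
x=(\phi,c,p^i,U_i,B_{ij}),\qquad z=\left(h^{ij},\frac{\mathcal I}{a^3},\frac{m}{a^3},\Sigma,u-\tfrac32\omega(\phi)\right).
\]
The set $z=0$ consists of critical points. The matrix $\partial_zG$ is block triangular, with eigenvalue $-2H$ on the first block and $-3H$ on the others. The unperturbed orbit tends to one of these points.

By continuous dependence on a finite interval, followed by Lemma 2, nearby orbits of this system are global and converge exponentially. Along them $D$ and $2u-c\dot\tau$ stay away from zero, $H\to H_\infty>0$, and $e^{2H_\infty t}h^{ij}$ is bounded and uniformly positive definite. Such an orbit gives a solution of the field equations for as long as $\dot\tau\neq0$.

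If $p=0$, the right side of (\ref{key}) never vanishes. This proves (a).

If $p\neq0$, the right side starts with the sign of $B_{ij}$ and tends to a limit of the opposite sign. Hence $\dot\tau$ has a first zero, at
\begin{equation}
t_*=H_\infty^{-1}\ln(1/|p|)+O(1).\label{life}
\end{equation}
The trace of (\ref{alg}) gives
\[
L_\mu=\partial_\mu\ln|\dot\tau/a^3|+C^a{}_{ab}\,\partial_\mu X^b .
\]
As $t\to t_*$, the components $L_i$ are constant, while $L_0$ is unbounded because $\ln|\dot\tau|\to-\infty$. Thus $Q_\mu Q^\mu=4L_\mu L^\mu$ is unbounded, which proves (b).

To obtain data of kind (b), take the algebra whose only nonzero products are $e_ie_j=B_{ij}e_0$, with the unperturbed $B_{ij}$. For $v=0$ it gives branch III. If $m$ or $\dot\phi(0)$ vanishes, first replace it by a small positive value. Then choose $\dot v(0)\neq0$ sufficiently small and determine $U_i$ from (\ref{B4}). The components $\Gamma^\alpha{}_{00}(0)$ also change little, because $\ddot\tau$ and $\ddot v$ are smooth functions of $(x,z)$. $\square$

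This completes the proof of the Theorem.

\subsection{APPLICATION : Logarithmic and power-law models}

After renaming constants, the three models of Ref.~\cite{VSB} and their functions $W$ are
\begin{align*}
\text{I:}\quad f&=\beta Q+\tfrac\alpha2\sqrt Q\ln(Q/Q_0),& W&=\tfrac12(\beta Q+\alpha\sqrt Q),\\
\text{II:}\quad f&=Q+\beta Q^\alpha,& W&=\tfrac12[Q-(1-2\alpha)\beta Q^\alpha],\\
\text{III:}\quad f&=\beta Q\ln(Q/Q_0),& W&=\tfrac12\beta Q\,[2+\ln(Q/Q_0)].
\end{align*}
We take $\alpha\beta<0$ in Model I, and $(1-2\alpha)\beta>0$ with $\alpha\neq0,1$ in Model II. Each $W$ then has exactly one positive zero $Q_*$, which is simple. This is the de Sitter point of Ref.~\cite{VSB}.

In Model I we exclude $Q_*=Q_0$, where $f_{QQ}=0$, and $Q_*=e^2Q_0$, where $f_Q=0$. The vacuum equations are unchanged by $f\to-f$, so Proposition 1(b) applies for either sign of $f_Q(Q_*)$. To identify the singularity, we follow $Q$ in the direction of decreasing $|f_Q|$.

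In Model I, $f_Q/\beta$ tends to $+\infty$ as $Q\to0$ and to $1$ as $Q\to\infty$. Its only extremum is the minimum $1-\frac12\sqrt{Q_*/Q_0}$ at $Q=Q_0$. In Model II, $f_Q$ is monotonic and has a zero when $\alpha<0$ or $\alpha>1/2$. For $0<\alpha<1/2$, it decreases to $1$ as $Q\to\infty$. In Model III, $f_Q$ is monotonic and vanishes at $Q_0/e$. Table~\ref{T2} collects the outcomes.

\begin{table}[h]
\caption{Singularities reached in an arbitrarily short time from data arbitrarily close to the coincident-gauge de Sitter point.}\label{T2}
\begin{tabular}{||c||c||c||c||}
\hline
\textbf{Model}&$Q_*$&\textbf{Range}&\textbf{Singularity}\\ \hline
I&$\alpha^2/\beta^2$&$Q_*\geq4Q_0$&$H\to\infty$\\ \hline
I&$\alpha^2/\beta^2$&$Q_*<4Q_0$&$|\dot Q|\to\infty$\\ \hline
II&$[(1-2\alpha)\beta]^{1/(1-\alpha)}$&$\alpha<0$ or $\alpha>1/2$&$H\to\infty$\\ \hline
II&$[(1-2\alpha)\beta]^{1/(1-\alpha)}$&$0<\alpha<1/2$&$Q\to\infty$\\ \hline
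III&$e^{-2}Q_0$&$\beta\neq0$&$H\to\infty$\\ \hline
\end{tabular}
\end{table}

\section{Discussion and Conclusion}

We have determined the nonlinear stability of the non-degenerate de Sitter states of $f(Q)$ gravity without choosing a model or fixing the connection branch. In the isotropic phase space the criterion is $Q\neq6H^2$, or equivalently $f\neq2Qf_Q$. Once anisotropic connections and a peculiar velocity of the dust are admitted, none of these states is stable.

The mechanism differs between the branches. Branch I lies on the boundary of branch III, where conservation of $a^5u^2\dot\phi$ turns a vanishing $u$ into a rapid change of $f_Q$. Near branch II, the conservation laws tie $\gamma^2$ to the trace of an indefinite matrix, and the resulting shear drives that trace to zero. Near branch III, the expansion dilutes the isotropic term in Eq.~(\ref{key}) but not the term due to the momentum of matter. The two terms cancel after about $\ln(1/|p|)$ e-folds.

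Convergence to de Sitter space within branch I, as found in Refs.~\cite{Khyllep,VSB,BJL}, is compatible with these results. It requires $\lambda=\gamma=0$ to hold exactly. The growth variable of Refs.~\cite{Khyllep,VSB} describes the sub-horizon density contrast on that background, and does not include the connection modes considered here.

Propositions 1 and 2 use particular families of data. This suffices for instability, but we do not claim that those families are generic. Proposition 3 covers all nearby data with nonzero momentum, although there the singularity is in the non-metricity and the metric curvature stays bounded. We have not treated degenerate states, points with $f_{QQ}=0$, or de Sitter backgrounds whose connection is not isotropic.

Apart from these cases, a stable de Sitter state requires either a further principle that restricts the initial connection or a change in the action.

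\end{document}
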